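\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Pa}{{\bf P}_1}
\newcommand{\Pb}{{\bf P}_2}
\newcommand{\wS}{\widetilde S}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}
\title{Galois groups in the refined GW/Kronecker correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the coprime case, the refined GW/Kronecker correspondence equates a virtual count of rational curves with the Euler characteristic of a quiver moduli space. Both depend on a pair of partitions. We show that the curves have the full symmetric group as Galois group as soon as the number of parts equal to $1$ in one partition exceeds the sum of the larger parts of the other. We also show that a single part equal to $1$ makes the count enumerative. The proofs rest on a partial fraction identity for first order deformations of the curves.
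\end{abstract}

\section{Introduction}

Two geometries are attached to a pair $(\Pa,\Pb)$ of ordered partitions with coprime sizes $a$ and $b$.

The first consists of rational curves in a weighted projective plane which pass through given points of two toric divisors, with multiplicities prescribed by the partitions. Gross, Pandharipande and Siebert \cite{GPS} define a virtual number $N=N_{(a,b)}[(\Pa,\Pb)]$ of such curves and compute it in the tropical vertex. The second is a smooth projective moduli space $M^{\rm st}(\Pa,\Pb)$ of representations of a complete bipartite quiver. Refining \cite{GP}, Reineke and Weist proved that $N$ is the Euler characteristic of this space \cite[Corollary 9.1]{RW}, and they asked for a direct geometric relation between the two sides.

On the quiver side, $N$ comes with natural decompositions, for example into Betti numbers or into contributions of localization data. One would like to know whether the set of curves has any structure of this kind. Such structure is measured by the Galois group of the enumerative problem in the sense of Harris \cite{H1}, which is the group of permutations of the curves obtained by moving the given points along loops. Our main result determines this group.

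\begin{thm}\label{main}
Let $|\Pa|$ and $|\Pb|$ be coprime. Assume that the number of parts equal to $1$ in one of the partitions is greater than the sum of all parts $\geq 2$ of the other. Then for general points there are exactly $N=\chi(M^{\rm st}(\Pa,\Pb))$ curves, and their Galois group is the symmetric group $S_N$. It is generated by the transpositions which occur when a curve acquires a cusp.
\end{thm}

The multiplicities may be arbitrarily large on both divisors, since any two partitions satisfy the inequality once enough parts $1$ are added to one of them. In this range no decomposition of the set of curves can depend continuously on the points (Corollary \ref{nogo}). The enumerativity statement needs much less:

\begin{thm}\label{enum}
Let $|\Pa|$ and $|\Pb|$ be coprime, and assume that some part of $\Pa$ or $\Pb$ equals $1$. Then for general points there are exactly $N$ curves, and they are all immersed. If at least three parts equal $1$, the curves have only nodes on the blown-up surface.
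\end{thm}

These results fall short of the direct relation asked for in \cite{RW}. They only restrict the form that such a relation can take. We also do not determine the Galois group for all pairs of partitions, and we do not claim that the bound in Theorem \ref{main} is optimal.

Several of the ideas used are classical. The proof of Theorem \ref{enum} adapts the normal bundle arguments of Harris \cite{H2} and of G\"ottsche and Pandharipande \cite{GoP}. The properness argument in Section \ref{family} is the tropical Menelaus relation, see \cite{Mi}. Recovering a cuspidal curve from the tangent hyperplane to the branch divisor is modelled on Kapranov's work on logarithmic Gauss maps of discriminants \cite{Ka}. For the contributions of non-immersed curves to invariants of this type, see \cite{CGKT}. For a comparison of localization data with tropical curves, see \cite{RSW}.

In Section \ref{recoll} we describe the curves by pairs of polynomials, and in Section \ref{family} we show that they form a finite flat cover of a torus. Section \ref{first} contains the deformation identity and the proof of Theorem \ref{enum}. Under the hypothesis of Theorem \ref{main}, the cover is shown to be irreducible in Section \ref{irr} and simply branched in Section \ref{ram}. The proof is completed in Section \ref{galois}, which ends with examples.

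\section{Recollections on the curves}\label{recoll}

We work over $\C$ and write
$$\Pa=p_1+\ldots+p_{l_1},\qquad \Pb=q_1+\ldots+q_{l_2},$$
where $a=|\Pa|$ and $b=|\Pb|$ are positive and coprime. Parts equal to $0$ impose no condition, so we assume that all parts are positive.

Let $X^o_{a,b}$ be the open toric surface of \cite[Section 3]{RW}, with its divisors $D_1^o$, $D_2^o$, $D^o_{\rm out}$. The complement of $D^o_{\rm out}$ is $\C^2\setminus\{0\}$, with coordinates $u,v$ such that $D_1^o=\{u=0\}$ and $D_2^o=\{v=0\}$. We blow up distinct points $(0,\beta_k)$ for $k\leq l_1$ and $(\alpha_l,0)$ for $l\leq l_2$. The relevant curve class has degrees $p_k$ and $q_l$ on the exceptional curves, degree $0$ on the strict transforms of $D_1^o$ and $D_2^o$, and degree $1$ on $D^o_{\rm out}$. The invariant $N$ is the virtual number of genus $0$ stable maps in this class relative to $D^o_{\rm out}$ \cite[Section 5]{GPS}.

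\begin{thm}{\rm\cite[Corollary 9.1]{RW}}
We have $N=\chi(M^{\rm st}(\Pa,\Pb))$.
\end{thm}

Let $Y$ be the blown-up surface with $D^o_{\rm out}$ and the two strict transforms removed. Near the exceptional curve over $(0,\beta_k)$ it has coordinates $(u,t)$, and near the one over $(\alpha_l,0)$ it has coordinates $(v,t)$, where
\begin{equation}\label{t}
t=\frac{v-\beta_k}{u},\qquad\text{respectively}\qquad t=\frac{u-\alpha_l}{v}.
\end{equation}
The form $\omega=du\wedge dv/uv$ is regular and nowhere zero on $Y$.

\begin{lem}\label{poly}
The stable maps counted by $N$ correspond to the solutions of
\begin{equation}\label{system}
u=c\prod_kU_k,\qquad v=e\prod_lV_l,\qquad U_k\mid v-\beta_k,\qquad V_l\mid u-\alpha_l,
\end{equation}
up to affine substitutions of $z$. Here $c,e\in\C^*$, and $U_k,V_l\in\C[z]$ are monic of degrees $p_k,q_l$. A map which is an immersion contributes $1$ to $N$.
\end{lem}

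\begin{proof}
The three boundary divisors contain no complete curve, so every component of a stable map meets each of them non-negatively. Hence no component meets the two strict transforms. A complete curve missing $D^o_{\rm out}$ is an exceptional curve, and such a curve does meet a strict transform. So there is only one non-contracted component. The contact order is $1$ and $D^o_{\rm out}$ is affine, so stability excludes expansions of the target as well as contracted components.

The map is thus the closure of a morphism $f:\mathbb A^1\to Y$ whose coordinates $u,v$ have degrees $a,b$. Let $U_k,V_l$ be the equations of the preimages of the exceptional curves. By (\ref{t}), the conditions (\ref{system}) say exactly that $f$ is a morphism to $Y$ in the given class.

If $f$ is an immersion, its logarithmic normal bundle is $\mathcal O_{\mathbb P^1}(-1)$. The map is then rigid and unobstructed, and it has no automorphisms.
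\end{proof}

We call the $U_k$ and $V_l$ the \emph{factors} of a solution. We call the root of a factor of degree $1$ a \emph{thin root}.

\section{The space of all curves}\label{family}

Let $T=(\C^*)^{l_1+l_2}$ be the torus with coordinates $\beta_k,\alpha_l$, which are now allowed to coincide. The divisors $\beta_k=\beta_{k'}$ and $\alpha_l=\alpha_{l'}$ are called \emph{diagonals}. Let $\wS\to T$ be the scheme of solutions of (\ref{system}). At every point of $\wS$ the polynomials $u$ and $v$ are coprime, because $\beta_k\neq0$. Away from the diagonals, all factors are pairwise coprime.

The group ${\rm Aff}$ of affine substitutions acts on $\wS$. Choose integers $i,j$ with $ia+jb=1$. Let $S\subset\wS$ be defined by two conditions: $c^ie^j=1$, and the roots of $v$ sum to zero. Then $\wS\simeq{\rm Aff}\times S$. We write $\pi:S\to T$ for the projection, and we identify subvarieties of $S$ with their preimages in $\wS$.

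\begin{prop}\label{finite}
The morphism $\pi$ is finite and flat. In particular, every irreducible component of $S$ maps onto $T$.
\end{prop}

\begin{proof}
We check the valuative criterion of properness. Consider a solution of (\ref{system}) over an algebraically closed extension of $\C$ with a non-archimedean absolute value which is trivial on $\C$, and assume $|\alpha_l|=|\beta_k|=1$. The polynomial $uv$ has at least two distinct roots. After an affine substitution, its roots are therefore integral and lie in at least two residue classes.

Suppose that the $\nu$-th of these classes contains $a_\nu$ roots $r$ of $u$ and $b_\nu$ roots $w$ of $v$, counted with multiplicity. Let $\rho_\nu$ be the product of all $|r-w|$ within this class. Multiplying the equations $|v(r)|=1$ over the class, and likewise the equations $|u(w)|=1$, we get
$$|e|^{a_\nu}\rho_\nu=1=|c|^{b_\nu}\rho_\nu .$$
If $(|c|,|e|)\neq(1,1)$, the vectors $(a_\nu,b_\nu)$ are therefore all proportional. They are non-zero, there are at least two of them, and their sum is $(a,b)$. This contradicts coprimality. Hence $c$ and $e$ are units and the solution is integral. The substitution which moves it into $S$ is integral and invertible.

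Thus $\pi$ is proper and affine, hence finite. The scheme $S$ is cut out by $a+b$ equations in a smooth variety of dimension $a+b+\dim T$. It is therefore a complete intersection of dimension $\dim T$, and $\pi$ is flat.
\end{proof}

\section{First order deformations}\label{first}

A prime on a function of $z$ denotes $d/dz$, and a dot denotes the derivative along a Zariski tangent vector of $\wS$.

\begin{lem}\label{identity}
For every tangent vector at every point of $\wS$, we have
\begin{equation}\label{sigma}
\sigma:=\frac{\dot u\,v'-u'\,\dot v}{uv}
=\sum_l\frac{\dot\alpha_l}{\alpha_l}\,\frac{V_l'}{V_l}-\sum_k\frac{\dot\beta_k}{\beta_k}\,\frac{U_k'}{U_k}.
\end{equation}
\end{lem}

\begin{proof}
Write $u-\alpha_l=V_lA_l$. Then
$$\dot uV_l'-u'\dot V_l=\dot\alpha_lV_l'+V_l(\dot A_lV_l'-A_l'\dot V_l),\qquad
\frac1{uV_l}=\frac1{\alpha_lV_l}-\frac{A_l}{\alpha_lu}.$$
Substitute these into
$$\sigma=\sum_l\frac{\dot uV_l'-u'\dot V_l}{uV_l}-\frac{\dot e}{e}\,\frac{u'}{u}.$$
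This shows that the difference of the two sides of (\ref{sigma}) is regular at the roots of $v$. By symmetry it is regular at the roots of $u$. It vanishes at infinity, so it is zero.
\end{proof}

\begin{lem}\label{etale}
Consider a point of $S$. Suppose that at each common zero $z_0$ of $u'$ and $v'$ exactly one factor vanishes, and that the corresponding function $t$ of (\ref{t}) satisfies $t'(z_0)\neq0$. Then $\pi$ is \'etale at this point. In particular, $\pi$ is \'etale wherever $\Res(u',v')\neq0$.
\end{lem}

\begin{proof}
As $\pi$ is flat, it suffices to show that a tangent vector of $\wS$ with $\dot\alpha=\dot\beta=0$ is tangent to the ${\rm Aff}$-orbit. By Lemma \ref{identity} we have $\sigma=0$, so $(\dot u,\dot v)=\xi\cdot(u',v')$ for a rational function $\xi$. A pole of $\xi$ is a common zero $z_0$ of $u'$ and $v'$. At such a point $\dot t=\xi t'$ is regular and $t'\neq0$, so there is no pole. Since $\xi=O(z)$ at infinity, $\xi$ is a polynomial of degree at most one. Subtracting a vector tangent to the orbit, we may assume $\dot u=\dot v=0$.

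Now $\sum_l\dot V_l/V_l=0$ and $\dot V_l/V_l=-\dot A_l/A_l$. If $\dot V_l\neq0$, then $\dot V_l/V_l$ has a pole $z_0$. By the second equation, both $V_l$ and $A_l$ vanish there, so $u'(z_0)=0$. By the first equation, another factor of $v$ vanishes there too, so $v'(z_0)=0$. This contradicts the hypothesis. Hence all $\dot V_l$ vanish, and so do all $\dot U_k$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{enum}]
Over a dense open subset of $T$ which avoids the diagonals, the map $S_{\rm red}\to T$ is \'etale, so every tangent vector of $T$ lifts. Consider a curve $f$ over this subset, with thin roots $y_1,\ldots,y_n$. Move only those blown-up points which belong to parts equal to $1$. By Lemma \ref{identity}, the resulting functions $\sigma$ are exactly the quotients
\begin{equation}\label{sections}
\frac{g(z)}{(z-y_1)\cdots(z-y_n)},\qquad \deg g<n.
\end{equation}

If $z$ is not a thin root, the surface does not vary near $f(z)$, and $\sigma(z)=\omega(\dot f(z),f'(z))$. Taking $g=1$ gives $f'(z)\neq0$. At a thin root and at infinity, the curve meets a divisor transversally. Thus $f$ is an immersion. By Lemma \ref{poly} there are exactly $N$ curves, and by Lemma \ref{etale} the map $\pi$ is generically \'etale of degree $N$.

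Now let $n\geq3$. The curve has intersection number $1$ with $D^o_{\rm out}$ and with each exceptional curve belonging to a part $1$, so it is smooth where it meets them. Suppose that for general points some curve has two tangent branches, or three branches, through one point $x=f(z_i)$. Then this configuration varies holomorphically over a small open subset of $T$. Differentiating $x=f(z_i)$ gives
$$\sigma(z_i)=\omega(\dot x,f'(z_i)).$$
So the values $\sigma(z_i)$ satisfy a fixed non-trivial linear relation. But the functions (\ref{sections}) take arbitrary values at any three points. Hence the curves are nodal.
\end{proof}

\section{Irreducibility}\label{irr}

From now on we assume the hypothesis of Theorem \ref{main}. Put
$$K=\{k:p_k\geq2\},\qquad a_K=\sum_{k\in K}p_k.$$
By symmetry we may assume that the parts of $\Pb$ equal to $1$ are $q_1,\ldots,q_s$, and that
$$s>a_K.$$
We also assume $S\neq\emptyset$, so that $q_l\leq a$ for all $l$. We write
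$$U=\prod_{k\in K}U_k,\qquad V=\prod_{l>s}V_l,\qquad h=v/V=e\prod_{j=1}^s(z-w_j).$$

Let $\wS_0\subset\wS$ be the open subset where the $U_k$ for $k\in K$ are pairwise coprime. It is dense by Proposition \ref{finite}. It can be built in four steps.
\begin{enumerate}
\item Let $B_0$ be the smooth variety of tuples $(c,(U_k)_k,(\beta_k)_{k\in K},(\alpha_l)_{l>s})$ such that the $U_k$ for $k\in K$ are pairwise coprime. A point of $B_0$ determines $u$.
\item Let $B\to B_0$ parametrize the monic divisors $V_l$ of $u-\alpha_l$ of degree $q_l$, for $l>s$. This map is finite and flat. It is \'etale where no $\alpha_l$ is a critical value of $u$. The polynomial $V$ is coprime to $u$.
\item Let $H\to B$ parametrize the polynomials $h$ of degree at most $s$ with $hV\equiv\beta_k$ modulo $U_k$ for all $k\in K$. By the Chinese remainder theorem, its fibres are the affine spaces
$$h=h_0+Um,\qquad \deg m\leq s-a_K,$$
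where $h_0$ is the unique solution of degree less than $a_K$.
\item Restrict to the open subset of $H$ where $h$ has degree $s$ and is coprime to $u$, and order the roots of $h$. The remaining $\alpha_j$ and $\beta_k$ are then the values of $u$ and $v$ at the thin roots.
\end{enumerate}
The inequality $s>a_K$ says that $m$ may be changed by any polynomial of degree at most one. We use this repeatedly.

\begin{prop}\label{irreducible}
The variety $B$ is irreducible, and so is the general fibre of $\wS_0\to B$. Hence $S$ is irreducible.
\end{prop}

\begin{proof}
A general polynomial $u$ has simple critical points with distinct critical values. Its monodromy group is transitive and generated by transpositions, so it is $S_a$. This group is transitive on subsets of size $q_l$, and the $\alpha_l$ move independently. So $B$ is irreducible.

Fix a general point of $B$, and let $\varphi=h/U=h_0/U+m$. This is a rational function of degree $s$ with $\varphi(\infty)=\infty$. When the constant term of $m$ varies, the roots of $h$ run through the fibres of $\varphi$. Let $m_1$ be the coefficient of $z$ in $m$. For general $m_1$, the zeros of $\varphi'$ are simple. The derivative of a critical value with respect to $m_1$ is the corresponding critical point, so for general $m_1$ the finite critical values are also distinct. As before, the monodromy group of $\varphi$ is $S_s$. Hence all orderings of the roots lie in one component of the fibre.

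Since $\wS_0\to B$ is flat, $\wS_0$ is irreducible.
\end{proof}

\section{Ramification}\label{ram}

\begin{prop}\label{simple}
Let $D\subset S$ be a prime divisor at whose generic point $\pi$ is not \'etale. Then $D$ dominates $B_0$. At its generic point, $uv$ is squarefree, and $u'$ and $v'$ have exactly one common zero $z_0$. Moreover $S$ is smooth there, the ramification index is $2$, and the tangent hyperplane of $\pi(D)$ is
\begin{equation}\label{gauss}
\sum_l\frac{V_l'}{V_l}(z_0)\,\frac{d\alpha_l}{\alpha_l}-\sum_k\frac{U_k'}{U_k}(z_0)\,\frac{d\beta_k}{\beta_k}=0.
\end{equation}
\end{prop}

\begin{proof}
We work at the generic point of $D$. By Lemma \ref{etale}, the polynomials $u'$ and $v'$ have a common zero $z_0$. In particular $a\geq2$.

\smallskip\noindent\emph{Step 1: $D$ meets $\wS_0$.}
Otherwise two factors $U_k,U_{k'}$ with $k,k'\in K$ have a greatest common divisor of degree $g\geq1$. Then $\pi(D)$ is the diagonal $\beta_k=\beta_{k'}$, so all other pairs of factors are coprime. The least common multiple $L$ of the $U_k$ for $k\in K$ has degree $a_K-g$.

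We repeat the construction of Section \ref{irr} for solutions of this kind. The $U_k$ lose $g$ parameters and the $\beta_k$ lose one. The polynomial $h$ now ranges over a space $h_0+Lm$, so it gains $g$ parameters. Since $D$ is a divisor, all these parameters are general on $D$. Then $F=LV$ is squarefree, and $v=h_0V+Fm$ with $m$ general. At each of the finitely many zeros of $u'$, the value of $(Fm)'$ is a non-zero linear form in $m$. So $v'$ vanishes at none of them, a contradiction.

\smallskip\noindent\emph{Step 2: $D$ dominates $B_0$.}
Otherwise $D$ dominates a prime divisor of $B_0$, and $m$ is general. Put $F=UV$, so that $v=h_0V+Fm$. By the argument just used, every common zero $z_0$ of $u'$ and $v'$ is a multiple root of $F$. There are two possibilities for the divisor in $B_0$: either some $U_k$ has a multiple root, or some $\alpha_l$ is a critical value of $u$.

At the generic point of either divisor the other data are general. Hence $z_0$ is the only multiple root of $F$, it is a double root of a single factor $U_k$ or $V_l$, and no other factor vanishes there. In the two cases we have
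$$t=\frac{h_0V-\beta_k}{u}+\frac Fu\,m,\qquad\text{respectively}\qquad \frac1t=\frac{h_0V}{u-\alpha_l}+\frac{F}{u-\alpha_l}\,m .$$
In both formulas the coefficient of $m$ is a unit at $z_0$. So $t'(z_0)\neq0$ for general $m$. By Lemma \ref{etale}, $\pi$ is \'etale at the generic point of $D$, a contradiction.

\smallskip\noindent\emph{Step 3: the tangent hyperplane.}
The point of $B_0$ is now general. So all factors are squarefree, and $z_0$ is a simple zero of $u'$ with $u(z_0)F(z_0)\neq0$. The conditions $v(z_0)=0$ and $v'(z_0)=0$ on $m$ are then independent. Since $D$ is a divisor, $v(z_0)\neq0$.

Evaluating (\ref{sigma}) at $z_0$ shows that (\ref{gauss}) holds on the image of every tangent vector. The form (\ref{gauss}) has the non-zero coefficient $\pm1/(z_0-y)$ for each thin root $y$, and the number of thin roots is
\begin{equation}\label{count}
s+a-a_K>a\geq2 .
\end{equation}
As $\pi|_D$ is finite, (\ref{gauss}) is the tangent hyperplane of $\pi(D)$. It has at least three non-zero coefficients, so $\pi(D)$ is not a diagonal. Hence $uv$ is squarefree.

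Any common zero $z_1$ of $u'$ and $v'$ gives the same hyperplane. Then $(z_1-y)/(z_0-y)$ has the same value for all thin roots $y$, which forces $z_1=z_0$.

\smallskip\noindent\emph{Step 4: the ramification index.}
The maps $B\to B_0$ and $\wS_0\to H$ are \'etale at our point, so $\wS$ is smooth there. On a general fibre of $H$, the resultant $\Res(u',v')$ is a constant times the product of the affine-linear functions $v'(z)$ of $m$, where $z$ runs over the zeros of $u'$. Only one of these vanishes on $D$. So the resultant has order $1$ along $D$.

Let $\mathcal O$ be the local ring of $\wS$ at $D$, and put
$$C=\mathcal O[z]_{<a+b}\big/\big(u'\,\mathcal O[z]_{\leq b}+v'\,\mathcal O[z]_{\leq a}\big).$$
The leading coefficient of $u'$ is a unit, so $C$ is a quotient of the cokernel of the Sylvester matrix of $u'$ and $v'$. Thus $C$ has length at most $1$.

Map a vector $(\dot\alpha,\dot\beta)\in\mathcal O^{l_1+l_2}$ to the class in $C$ of the polynomial $W$ obtained by multiplying the right hand side of (\ref{sigma}) by $uv$. Suppose that this class is zero, say $W=\dot uv'-u'\dot v$. Since $uv$ is squarefree, the pair $(\dot u,\dot v)$ determines first order deformations of all roots and all factors. At a moving root $r$ of $U_k$, the derivative of $v(r)$ is $-W(r)/u'(r)=\dot\beta_k$. At a moving root $w$ of $V_l$, the derivative of $u(w)$ is $W(w)/v'(w)=\dot\alpha_l$. So $(\dot\alpha,\dot\beta)$ lies in the image of $d\pi$.

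The cokernel of $d\pi$ therefore has length at most $1$. This length is the ramification index minus one, and the index is not $1$.
\end{proof}

\begin{prop}\label{unique}
Over a general point of any prime divisor of $T$, there is at most one point at which $\pi$ is not \'etale.
\end{prop}

\begin{proof}
Let $D$ be as in Proposition \ref{simple}, and consider its generic point over an algebraic closure of its function field. Consider also a ramified point with the same image in $T$, and mark its data with a bar. We show that the two points coincide.

Their forms (\ref{gauss}) are proportional. After translations we have $z_0=\bar z_0=0$. After rescaling the second curve, the two curves have the same labelled thin roots. At each of these roots $u$ and $\bar u$ have the same value, namely $0$ or $\alpha_j$. By (\ref{count}) we get $u=\bar u$. The polynomials $h$ and $\bar h$ are proportional, so $v/\bar v=\lambda V/\bar V$ for a scalar $\lambda$.

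For a root $r$ of $u$, let $U_{k(r)}$ and $\bar U_{\bar k(r)}$ be the factors which vanish at $r$. Then
\begin{equation}\label{ratio}
\frac{\beta_{k(r)}}{\beta_{\bar k(r)}}=\lambda\,\frac{V(r)}{\bar V(r)}.
\end{equation}
If $r$ is thin, then $k(r)=\bar k(r)$. So the left hand side is always a Laurent monomial in the $\beta_k$ for $k\in K$. Let $E$ be the field generated by the coefficients of $u$ and by the $\alpha_l$ for $l>s$. The numbers $V(r)$ and $\bar V(r)$ are algebraic over $E$. Since $D$ dominates $B_0$, the $\beta_k$ for $k\in K$ are algebraically independent over $E$.

Dividing two instances of (\ref{ratio}), we see that the monomial on the left does not depend on $r$. Its product over all $r$ is $1$, so it is trivial. Hence $U_k=\bar U_k$ for all $k$, and $V(r)/\bar V(r)$ does not depend on $r$.

For two roots $r_1,r_2$ of $u$, we thus have
$$\prod_{l>s}\frac{V_l(r_1)\bar V_l(r_2)}{V_l(r_2)\bar V_l(r_1)}=1.$$
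With $u$ fixed, the $l$-th term is an algebraic function of $\alpha_l$ alone, and the $\alpha_l$ are independent. So each term is constant. All roots of $u-\alpha_l$ tend to infinity with $\alpha_l$, so the constant is $1$. Therefore $V_l$ and $\bar V_l$ are proportional on the $a$ distinct roots of $u$. If $q_l<a$, they are equal because they are monic. If $q_l=a$, both equal $(u-\alpha_l)/c$. Now (\ref{ratio}) gives $\lambda=1$, and the two points coincide.
\end{proof}

\section{The Galois group}\label{galois}

The base $T$ is not simply connected. We must therefore exclude that $\pi$ factors through an isogeny.

\begin{lem}\label{kummer}
Let $\nu$ be a prime. If the character $\psi=\prod_l\alpha_l^{x_l}\prod_k\beta_k^{y_k}$ is a $\nu$-th power in $\C(\wS)$, then all its exponents are divisible by $\nu$.
\end{lem}

\begin{proof}
All congruences are modulo $\nu$. The order of $\psi$ is divisible by $\nu$ along every prime divisor of every normal birational model of $\wS$. We obtain such divisors by dropping open conditions in the construction of Section \ref{irr}.

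Fix $k$, and consider the divisor $\beta_k=0$. For $k\in K$, this means that we allow the value $0$ for a coordinate of $B_0$. For $k\notin K$, it is the hyperplane in the fibres of $H$ on which $h$ vanishes at the root of $U_k$. In both cases, $h/U_k$ is the general member of a linear family without base points. So $h$ is squarefree of degree $s$ and $\gcd(h,u)=U_k$. In particular, ordering the roots of $h$ is unramified along this divisor.

Let $J\subset\{1,\ldots,s\}$ index the $p_k$ roots $w_j$ which become roots of $U_k$. Then $\beta_k$ and the $\alpha_j$ for $j\in J$ vanish to order one, and the other coordinates of $T$ are units. By Proposition \ref{irreducible}, every subset $J$ of size $p_k$ occurs. Hence
$$y_k+\sum_{j\in J}x_j\equiv0\qquad\text{whenever }|J|=p_k.$$
If $s\geq2$, then $p_k<s$. So in all cases there is an $x$ with $x_j\equiv x$ for $j\leq s$ and $y_k\equiv-p_kx$ for all $k$.

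Computing the resultant of $u$ and $v$ in two ways gives
$$\prod_l\alpha_l^{q_l}\prod_k\beta_k^{-p_k}=\pm\, c^be^{-a}.$$
Therefore
$$(c^be^{-a})^x\prod_{l>s}\alpha_l^{x_l-q_lx}$$
is a $\nu$-th power. The function $e$ is the top coefficient of $m$. At the generic point of $e=0$, the polynomial $h$ is squarefree of degree $s-1$, so ordering its roots in $\mathbb P^1$ is again unramified. This gives $ax\equiv0$.

By Proposition \ref{irreducible}, the field $\C(B)$ is algebraically closed in $\C(\wS)$. Hence $c^{bx}\prod_{l>s}\alpha_l^{x_l-q_lx}$ is a $\nu$-th power in $\C(B)$. Replace the coordinates $\alpha_l$ on $B_0$ by $\gamma_l=\alpha_l/c$. The cover $B\to B_0$ is then independent of $c$, and it is unramified along $\gamma_l=0$. This gives first $x_l\equiv q_lx$ and then $bx\equiv0$. As $a$ and $b$ are coprime, $x\equiv0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
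By Theorem \ref{enum} and its proof, there are $N$ curves, and $\pi$ is a covering of degree $N$ over the complement of a divisor $\Delta\subset T$. Its monodromy group $\Gamma$ is transitive by Proposition \ref{irreducible}. Let $\Gamma_0$ be the normal subgroup generated by small loops around the components of $\Delta$. By Propositions \ref{simple} and \ref{unique}, each such loop acts trivially or as a transposition, and in the second case it encircles a locus of cuspidal curves.

These loops normally generate the kernel of $\pi_1(T\setminus\Delta)\to\pi_1(T)$. So the set of $\Gamma_0$-orbits defines a connected unramified cover of $T$ which is dominated by $S$. Such a cover is an isogeny of tori, and by Lemma \ref{kummer} it has degree one. Thus $\Gamma_0$ is transitive. A transitive group generated by transpositions is the full symmetric group, so $\Gamma_0=\Gamma=S_N$.
\end{proof}

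\begin{cor}\label{nogo}
Assume the hypothesis of Theorem \ref{main}.
\begin{enumerate}
\item Any rule which assigns a discrete label to each curve, continuously over a dense Zariski open subset of $T$, is constant. In particular, if $M^{\rm st}(\Pa,\Pb)$ has positive dimension, the curves cannot be sorted in this way according to its Betti numbers.
\item If $N\geq5$, no curve can be expressed by radicals in the coordinates of the points.
\item For a Zariski dense set of points of $T(\mathbb Q)$, the $N$ curves are conjugate over $\mathbb Q$, with Galois group $S_N$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is transitivity. The monodromy group is the Galois group of the normal closure of $\C(S)$ over $\C(T)$ by \cite{H1}, which gives the second. The cover is defined over $\mathbb Q$, so the third follows from Hilbert's irreducibility theorem.
\end{proof}

\begin{exa}
For $(\Pa,\Pb)=(2+2+1,\,1+1+1)$, localization gives $N=18+6=24$, with the two summands coming from two different trees \cite[Section 17]{RW}. The first partition has one part equal to $1$, and the second has no larger part. So there are $24$ nodal curves with Galois group $S_{24}$, and monodromy does not preserve any splitting of them into $18$ and $6$.
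\end{exa}

\begin{exa}
Let $\Pa=a$ and $\Pb=1+\ldots+1$, with $b>a$ coprime to $a$. The quiver moduli space parametrizes stable configurations of $b$ points in $\mathbb P^{a-1}$, and Theorem \ref{main} applies to all such pairs. For $(a,b)=(2,5)$ the moduli space is the del Pezzo surface of degree $5$. There are then $7$ curves, with Galois group $S_7$.
\end{exa}

\end{document}
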